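\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\U}{\mathrm{U}}

\title{On Finite Rank Expansions of the Group of Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Palac\'in and Sklinos that a
superstable expansion of $(\Z,+,0)$ of finite Lascar rank defines no new sets.
The proof counts the representations of a generic element as a sum. It needs
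only the basic properties of forking and of stable groups, and no geometric
stability theory.
\end{abstract}

\maketitle

\section{Introduction}

Given a tame structure, one can ask how much may be added to it before its
tameness is lost. We consider this question for the group of integers, with
tameness measured by the Lascar rank. An expansion of $(\Z,+,0)$ is called
\emph{proper} if it defines a subset of some $\Z^n$ which is not definable, with
parameters, in the pure group.

Proper superstable expansions exist. Poizat \cite{PoizatSuper} and, independently,
Palac\'in and Sklinos \cite{PS} obtained one by naming the powers of an integer
$q\ge 2$, and Conant \cite{ConantSparse} found many more. In the other direction,
Sklinos \cite[Theorem 8.2.3]{Sklinos} ruled out proper expansions of Lascar rank
one. This was extended to all finite ranks in the main theorem of \cite{PS},
which is the subject of this note.

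\begin{thmIntro}[Palac\'in--Sklinos]\label{Main}
Let $\mathcal Z$ be a superstable expansion of $(\Z,+,0)$ of finite Lascar rank.
Then every subset of $\Z^n$ definable in $\mathcal Z$ is definable in $(\Z,+,0)$.
\end{thmIntro}

Conant and Pillay \cite{CP} deduced from Theorem \ref{Main} that there are no
proper stable expansions of finite dp-rank. Their result was in turn used by
Alouf and d'Elb\'ee \cite{AdE} to study reducts of Presburger arithmetic.

The proof in \cite{PS}, which is the only one we know of, is a short deduction
from four substantial results: Hrushovski's theorem on internal quotients of
stable groups \cite{Hrushovski}, Buechler's dichotomy \cite{Buechler}, Wagner's
theorem on one-based types \cite{Wagner}, and the Hrushovski--Pillay description
of one-based groups \cite{HP}. We use none of them, and the notions of
internality, canonical base, local modularity and one-basedness do not appear in
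our argument. What we quote is the textbook material in Facts \ref{Forking} and
\ref{Groups}.

The idea is easiest to see for a curve $X$ in the plane. Suppose that the
difference of two realizations of a type in $X$ is generic. A generic point has
only finitely many representations as a difference of points of $X$. Generic
types are classified by congruences, so $X-X$ contains infinitely many of them,
and hence $X$ contains infinitely many non-algebraic types $q$. But $q-q$ is
divisible by every positive integer. After shrinking $X$, all the differences
$q-q$ are therefore the same generic type, which gives infinitely many
representations of one point. This contradiction forces curves to be linear. The
same count, with more summands, shows that the rank of $\mathcal Z$ is one.

Several ingredients have precedents. The count in Lemma \ref{Count} is in the
spirit of the proof of Buechler's dichotomy (see \cite{Buechler} and
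\cite[Chapter 2]{Pillay}), with congruences doing the work of the geometry.
Adding up realizations of a type until the rank stops growing, as in Lemma
\ref{Growth}, is the idea behind Zilber's indecomposability theorem (see
\cite{BL}). The use of the Baldwin--Saxl condition in Lemma \ref{Subgroups} comes
from \cite{CP}. Finally, we recover the definable sets from the algebraic
closure. A general result of this kind is proved in \cite{AFK}, but the case we
need takes only a few lines.

\section{Generic types and definable subgroups}

In this section we fix notation and collect the background. Let $\mathcal Z$ be as
in Theorem \ref{Main}, in an arbitrary language, and let
$\Gamma\succeq\mathcal Z$ be a monster model. We add a constant for $1$, which
changes neither the ranks nor the sets definable with parameters. Every integer
is now named, and $\acl(\emptyset)=\Z$. The letter $M$ denotes a small elementary
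submodel of $\Gamma$. By a \emph{linear form} we mean a map
$\ell(x)=k_1x_1+\ldots+k_nx_n$ with integer coefficients, not all zero. Note that
$\Gamma$ is torsion-free.

For the next two facts see \cite[Chapter 1]{Pillay} and
\cite[Chapters 1, 5 and 6]{PoizatGroups}.

\begin{fact}\label{Forking}
Let $a,b$ be finite tuples and $A,B$ small sets.
\begin{enumerate}[(1)]
\item The rank $\U(a/A)$ is finite, it is zero exactly when $a$ is algebraic over
$A$, and $\U(a,b/A)=\U(a/A,b)+\U(b/A)$.
\item We have $\U(a/A,B)\le\U(a/A)$, with equality exactly when $a$ is
independent from $B$ over $A$.
\item A type over $M$ has a unique non-forking extension to any larger set. Its
global non-forking extension is invariant under the automorphisms fixing $M$
pointwise.
\end{enumerate}
\end{fact}

Write $\U(\Gamma^n)=n\cdot\U(\Gamma)$ for the largest rank of a type in
$\Gamma^n$. The \emph{generic} types are those of this rank.

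\begin{fact}\label{Groups}
Let $K=\Gamma^n$, and let $K^0$ be the intersection of its definable subgroups of
finite index.
\begin{enumerate}[(1)]
\item Each coset of $K^0$ contains exactly one generic type over $M$.
\item If an $M$-definable set contains a generic type, then finitely many of its
translates by elements of $M^n$ cover $K$.
\item The stabilizer of a non-generic global type in $K$, for the action by
translation, is contained in a definable subgroup of infinite index.
\item \textup{(Baldwin--Saxl)} In a stable group, the intersection of a uniformly
definable family of subgroups is the intersection of finitely many of them.
\end{enumerate}
\end{fact}

\begin{remark}\label{Congruences}
The subgroup $mK$ has index $m^n$, and every subgroup of index $m$ contains it.
So $K^0=\bigcap_{m\ge1}mK$, and we obtain the following.
\begin{enumerate}[(a)]
\item Tuples with the same type in $(\Gamma,+,0,1)$ are congruent modulo $K^0$,
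because every coset of $mK$ meets $\Z^n$.
\item The index of $K^0$ is infinite, so there are infinitely many generic types
over $M$. By Fact \ref{Groups}(2), an $M$-definable set which contains one of
them contains infinitely many.
\end{enumerate}
\end{remark}

\begin{lemma}\label{Subgroups}
Let $n\le2$. Every definable subgroup of $\Gamma^n$ of infinite index is contained
in the kernel of a linear form.
\end{lemma}

\begin{proof}
We first show that a family of subgroups of $\Z^n$ which is uniformly definable
in $\mathcal Z$ is finite. For $n=1$, Fact \ref{Groups}(4) shows that the
non-trivial members contain a common non-trivial subgroup, and only finitely many
subgroups of $\Z$ do so. For $n=2$, let $L$ be a member of the family, let $k\Z$
and $l\Z$ be its two projections, and let $m\Z=\{y:(0,y)\in L\}$, where
$k,l,m\ge0$. By the case $n=1$ there are finitely many possibilities for
$(k,l,m)$. If $m=0$, then $L$ is generated by $(k,l)$ or by $(k,-l)$. If $m>0$, it
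is generated by $(0,m)$ and some $(k,t)$ with $0\le t<m$. So the family is finite.

Since $\mathcal Z\preceq\Gamma$, it follows that every definable subgroup $H$ of
$\Gamma^n$ is definable over $\Z$. If $H$ has infinite index, then $H\cap\Z^n$ has
infinite index in $\Z^n$. Thus some linear form vanishes on $H\cap\Z^n$, and by
elementarity it vanishes on $H$.
\end{proof}

\begin{definition}
An infinite $M$-definable set $X\subseteq\Gamma^n$ is \emph{weakly minimal} over
$M$ if $\U(a/M)\le1$ for every $a\in X$.
\end{definition}

The following lemma is well known.

\begin{lemma}\label{Existence}
Some subset of $\Gamma$ is weakly minimal over some model.
\end{lemma}

\begin{proof}
Suppose not, and put $X_0=\Gamma$ and $M_0=\Z$. An infinite $M_i$-definable set
$X_i$ contains a type over $M_i$ of rank at least two. This type has a
non-algebraic forking extension over a model $M_{i+1}\supseteq M_i$, which yields
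an infinite $M_{i+1}$-definable set $X_{i+1}\subseteq X_i$ forking over $M_i$. For
$a\in\bigcap_iX_i$ the ranks $\U(a/M_i)$ strictly decrease, which is impossible.
\end{proof}

\section{Finite rank expansions}

We shall obtain Theorem \ref{Main} by applying the next statement twice, first in
$\Gamma$ and then in $\Gamma^2$.

\begin{proposition}\label{Linear}
Let $n\le2$ and suppose that $\U(\Gamma^n)\ge2$. If $X\subseteq\Gamma^n$ is weakly
minimal over $M$ and $a\in X$, then $\ell(a)\in M$ for some linear form $\ell$.
\end{proposition}

We may assume that $p=\tp(a/M)$ is not algebraic. Put $K=\Gamma^n$ and $d=\U(K)$,
and define $\sigma\colon X^d\to K$ by
$$\sigma(x_1,\ldots,x_d)=-x_1+x_2+\ldots+x_d.$$
Let $\bar a=(a_1,\ldots,a_d)$ consist of realizations of $p$ which are independent
over $M$, and let $s=\sigma(\bar a)$. The proposition is immediate from the
following two lemmata.

\begin{lemma}\label{Growth}
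If $s$ is not generic over $M$, then $\ell(a)\in M$ for some linear form $\ell$.
\end{lemma}

\begin{proof}
Let $s_k=-a_1+a_2+\ldots+a_k$. For $1\le k<d$ we have
$$\U(s_{k+1}/M)\ge\U(s_{k+1}/M,a_{k+1})=\U(s_k/M,a_{k+1})=\U(s_k/M).$$
As $\U(s_1/M)=1$ and $\U(s_d/M)<d$, there is $k$ with
$\U(s_k/M)=\U(s_{k+1}/M)<d$.

Let $r$ be the global non-forking extension of $\tp(s_k/M)$. It extends
$\tp(s_k/M,a_{k+1})$, so its translate $r+a_{k+1}$ extends $\tp(s_{k+1}/M)$. This
extension is non-forking, since translation preserves rank. Thus both $r$ and
$r+a_{k+1}$ are invariant over $M$. Applying automorphisms, we see that $r+b$ is
the same type for all realizations $b$ of $p$. In other words, all the differences
$a-b$ stabilize $r$. As $r$ is not generic, Fact \ref{Groups}(3) and Lemma
\ref{Subgroups} give a linear form $\ell$ which vanishes on these differences.
Then $\ell(a)$ is fixed by every automorphism over $M$, so it lies in $M$.
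\end{proof}

\begin{lemma}\label{Count}
The element $s$ is not generic over $M$.
\end{lemma}

\begin{proof}
Call $\bar x\in X^d$ \emph{free} if no $x_i$ is algebraic over
$M,x_1,\ldots,x_{i-1}$. This condition is expressed by a partial type over $M$.
By weak minimality, $\U(\bar x/M)\le d$ for all $\bar x\in X^d$, with equality
exactly when $\bar x$ is free. The coordinates of a free tuple are independent
over $M$, so their types over $M$ determine the type of the tuple. If
$\sigma(\bar x)$ is generic over $M$, then
$$d\ge\U(\bar x/M)=\U(\bar x/M,\sigma(\bar x))+d,$$
so $\bar x$ is free and algebraic over $M,\sigma(\bar x)$.

Suppose that $s$ is generic. Then every point of the fibre $\sigma^{-1}(s)$ is
algebraic over $M,s$, so this fibre is finite, say of size $N$. Every free tuple
$\bar x$ of realizations of $p$ has the same type over $M$ as $\bar a$, and hence
satisfies the formula
$$|\sigma^{-1}(\sigma(\bar x))|=N.$$
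By compactness there is an $M$-definable set $Y\subseteq X$ in $p$ such that every
free $\bar x\in Y^d$ satisfies this formula. Such a tuple is algebraic over
$M,\sigma(\bar x)$ and has rank $d$, so $\sigma(\bar x)$ is generic over $M$. We
now count the set $Q$ of non-algebraic types over $M$ in $Y$ in two ways.

The set $\sigma(Y^d)$ contains $s$, so by Remark \ref{Congruences}(b) it contains
infinitely many generic types over $M$. Each is the type of $\sigma(\bar x)$ for a
free $\bar x\in Y^d$, and is therefore determined by a $d$-tuple of elements of
$Q$. Hence $Q$ is infinite.

On the other hand, given $q\in Q$, choose a free $\bar b\in Y^d$ such that $b_1$
and $b_2$ realize $q$ and the remaining coordinates realize $p$. Then
$\sigma(\bar b)$ is generic, and by Remark \ref{Congruences}(a)
$$\sigma(\bar b)-s=(b_2-b_1)-(a_2-a_1)+\sum_{i=3}^d(b_i-a_i)\in K^0.$$
By Fact \ref{Groups}(1), some automorphism over $M$ sends $\sigma(\bar b)$ to $s$.
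It sends $\bar b$ to a point of $\sigma^{-1}(s)$ whose first coordinate realizes
$q$. Hence $|Q|\le N$, a contradiction.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{Main}]
\emph{Step 1: $\U(\Gamma)=1$.} By Lemma \ref{Existence} there is a weakly minimal
set $X\subseteq\Gamma$ over some $M$. Pick $a\in X\setminus M$. If
$\U(\Gamma)\ge2$, then Proposition \ref{Linear} puts a non-zero multiple of $a$ in
$M$. As $\Gamma$ is torsion-free, $a$ is definable over that multiple, so
$a\in M$, a contradiction.

\smallskip
\emph{Step 2: if $b\in\acl(a_1,\ldots,a_m)$, then
$kb\in\Z+\Z a_1+\ldots+\Z a_m$ for some integer $k\neq0$.} Here $b$ and the $a_i$
are elements of $\Gamma$. We use induction on $m$, the case $m=0$ being
$\acl(\emptyset)=\Z$. Put $A=\{a_1,\ldots,a_{m-1}\}$. We may assume that
$a_m\notin\acl(A)$. Choose a model $M\supseteq A$ independent from $a_m$ over $A$,
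so that $a_m\notin M$. The pair $(a_m,b)$ lies in an $A$-definable set
$X\subseteq\Gamma^2$ whose projection to the first coordinate has finite fibres.
By Step 1, the set $X$ is weakly minimal over $M$ and $\U(\Gamma^2)=2$. So
Proposition \ref{Linear} gives integers $j,k$, not both zero, with
$$c:=ja_m+kb\in M.$$
We have $k\ne0$ because $a_m\notin M$. Being algebraic over $A,a_m$, the element
$c$ is independent from $M$ over $A$. Since it lies in $M$, it is algebraic over
$A$. We conclude by applying the induction hypothesis to $c$.

\smallskip
\emph{Step 3: tuples $\bar a,\bar b\in\Gamma^n$ with the same type in
$(\Gamma,+,0,1)$ have the same type in the full language.} After reordering, let
$(a_1,\ldots,a_m)$ be a maximal subtuple of $\bar a$ which no linear form sends
into $\Z$. By Step 2, none of its coordinates is algebraic over the previous ones,
so by Step 1 it is generic in $\Gamma^m$ over $\Z$. The same holds for
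$(b_1,\ldots,b_m)$. By Remark \ref{Congruences}(a) and Fact \ref{Groups}(1), these
two subtuples have the same type. By maximality, each remaining $a_i$ is the
unique solution of an equation
$$kx=k_0+k_1a_1+\ldots+k_ma_m$$
with integer coefficients and $k\neq0$, and $b_i$ solves the corresponding
equation over $b_1,\ldots,b_m$. Hence $\tp(\bar a)=\tp(\bar b)$.

\smallskip
By Step 3 and compactness, every formula of $\mathcal Z$ is equivalent to a formula
of $(\Z,+,0,1)$. As all integers are named, this includes the formulas with
parameters from $\Z$.
\end{proof}

\section{Generalizations}

We end by noting which parts of the argument depend on the integers. Lemma
\ref{Subgroups} uses that some model has underlying group $\Z$. Such a hypothesis
is needed, since Theorem \ref{Main} fails for some groups elementarily equivalent
to $\Z$ (see \cite[Section 1]{CP}).

In contrast, the proof of Lemma \ref{Count} uses the integers only through Remark
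\ref{Congruences}. In any stable group, realizations of the same type over a model
lie in the same coset of the connected component. The lemma therefore holds, with
the same proof, in every superstable abelian group $K$ of finite Lascar rank
$d\ge2$ in which $K^0$ has infinite index. The last assumption cannot be dropped.

\begin{ex}
Let $K$ be the connected group $(\mathbb C^2,+)$, with the structure induced by the
complex field, and let $X$ be the parabola $y=x^2$. For algebraically independent
$t$ and $u$, the difference $(t-u,\,t^2-u^2)$ of the corresponding points of $X$
is generic in $K$.
\end{ex}

\end{document}
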